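\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Double phase systems with measurable coefficients]{Sharp gradient regularity for parabolic double phase systems with arbitrary measurable coefficients depending only on time}
\author{Claude}
\date{Autonomous unpublished manuscript}

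\begin{abstract}
We consider parabolic double phase systems with exponents $1<p<q<\infty$ and a modulating coefficient $a(t)\geq0$ of which only measurability is required. Every finite energy solution, assumed locally bounded if $p\leq\frac{2n}{n+2}$, has a continuous gradient, which is H\"older continuous in space with an exponent independent of $a$. For locally integrable $a$, all such gradients are H\"older continuous in space and time exactly when the primitive of $a$ is H\"older continuous. For bounded $a$, we reach every spatial exponent below the optimal one for the parabolic $p$-Laplace system.
\end{abstract}
\maketitle

\section{\bf Introduction}\label{sec:intro}
Let $\Omega\subset\mr^n$, $n\geq2$, be bounded and open, and let $N\geq1$. This paper is about the spatial gradient of solutions $u:\Omega_T\to\mr^N$ of
\begin{equation}\label{eq:main}
u_t-\dv\cA(t,Du)=0\qquad\text{in }\Omega_T\coloneqq\Omega\times(0,T),
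\end{equation}
where $\cA$ is the double phase field
\begin{equation}\label{eq:dp}
\cA(t,\xi)=|\xi|^{p-2}\xi+a(t)|\xi|^{q-2}\xi,\qquad 1<p<q<\infty,
\end{equation}
and $a:(0,T)\to[0,\infty)$ is measurable. Oh \cite[Theorem 1.4]{Oh} recently proved that $Du$ is locally H\"older continuous, with no gap condition on $q-p$, provided that $p\geq2$, $Du\in L^q$ and $a$ is H\"older continuous. We remove all three hypotheses. We also identify the coefficients for which H\"older continuity in time holds and, for bounded coefficients, the best spatial exponent up to the endpoint.

Double phase energies go back to Zhikov \cite{Zhikov}. If the coefficient depends on $x$, regularity of minimizers requires a bound on $q-p$ in terms of the smoothness of the coefficient \cite{ELM,CM,BCM}, and the parabolic theory \cite{KKM} is developed under bounds of the same kind. A gap bound also appears in the theory of parabolic equations with general $(p,q)$-growth \cite{BDM}, even without dependence on $x$.

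For coefficients depending only on time, the closest results are the following. Besides the theorem quoted above, \cite{Oh} contains a local bound for $Du$ when $p\geq2$, $Du\in L^q$ and $a$ is bounded and measurable. For $N=1$ and bounded measurable $a$, Adimurthi, Ghosh and Tewary \cite{AGT} proved H\"older continuity of $Du$, with an unspecified exponent, for solutions whose gradient is already known to be bounded. Measurable dependence on time is also allowed in the Schauder estimates of B\"ogelein, Duzaar, Gianazza, Liao and Scheven \cite{BDGLS} for $p$-Laplace systems, and of Antonini \cite{Ant} for scalar equations with Orlicz growth. In these two papers the growth function is the same at all times. Autonomous systems with Orlicz growth were treated by Lieberman \cite{Lie} and by Ok, Scilla and Stroffolini \cite{OSS}, under a continuity condition on $\partial_\xi\cA$; see \cite{Ok} for recent work on the elliptic case.

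Our argument is based on a change of the time variable which depends on the size of the gradient. The class which is natural for it consists of the fields $\cA(t,\xi)=\cG(t,|\xi|)\xi$, $\cA(t,0)=0$, where $\cG:(0,T)\times(0,\infty)\to(0,\infty)$ is measurable in $t$ and
\begin{equation}\label{eq:G}
\lambda^{p-2}\cG(t,s)\leq\cG(t,\lambda s)\leq\lambda^{q-2}\cG(t,s)\qquad\text{for }\lambda\geq1,\ s>0,\ t\in(0,T).
\end{equation}
We put $H(t,s)\coloneqq\cG(t,s)s^2$. For \eqref{eq:dp} we have $\cG(t,1)=1+a(t)$ and $H(t,s)=s^p+a(t)s^q$. We work in the natural energy class.

\begin{definition}\label{def:sol}
A map $u\in C(0,T;L^2_{\loc}(\Omega,\mr^N))$ is a weak solution to \eqref{eq:main} if $Du$, $H(t,|Du|)$ and $\cA(t,Du)$ are locally integrable in $\Omega_T$ and \eqref{eq:main} holds in the sense of distributions.
\end{definition}

Since $|\cA(t,\xi)|\leq\cG(t,1)+H(t,|\xi|)$, the condition on the flux is automatic when $\cG(\cdot,1)\in L^1_{\loc}(0,T)$. Here is the main result.

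\begin{theorem}\label{thm:main}
Let $1<p<q<\infty$, let $a:(0,T)\to[0,\infty)$ be measurable, and let $u$ be a weak solution to \eqref{eq:main}--\eqref{eq:dp}. If $p\leq\frac{2n}{n+2}$, assume that $u$ is locally bounded. Then $Du$ is continuous in $\Omega_T$. Moreover, there is $\alpha=\alpha(n,N,p,q)\in(0,1)$ such that, on each compact subset of $\Omega_T$,
\begin{equation}\label{eq:modulus}
|Du(x,t)-Du(y,s)|\leq C|x-y|^\alpha+C\left|\int_s^t(1+a(\tau))\,d\tau\right|^{\frac\alpha3}
\end{equation}
for some constant $C$. In particular, $Du$ is locally H\"older continuous in $\Omega_T$ if $a\in L^m_{\loc}(0,T)$ for some $m>1$.
\end{theorem}

No integrability of $a$ is needed for the continuity of $Du$, nor for \eqref{eq:modulus} with $s=t$. Theorem \ref{thm:main} is a special case of the next statement, in which $[\,\cdot\,]_{\alpha;B}$ is the H\"older seminorm on a ball $B\subset\mr^n$.

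\begin{theorem}\label{thm:general}
Theorem \ref{thm:main} holds for every $\cG$ satisfying \eqref{eq:G}, with $\cG(\cdot,1)$ in place of $1+a$. More precisely, let $\ell=\infty$, or let $\ell=2$ and $p>\frac{2n}{n+2}$. Suppose that $\overline{B_R(x_0)}\times[t_1,t_0]\subset\Omega_T$ and
$$
\int_{t_1}^{t_0}\cG(t,1)\,dt\in[R^2,\infty],\qquad U\coloneqq R^{-1-\frac n\ell}\sup_{t_1\leq t\leq t_0}\|u(\cdot,t)\|_{L^\ell(B_R(x_0))}<\infty.
$$
Then
\begin{equation}\label{eq:quant}
\sup_{B_{R/4}(x_0)}|Du(\cdot,t_0)|+R^\alpha[Du(\cdot,t_0)]_{\alpha;B_{R/4}(x_0)}\leq C(1+U)^\kappa,
\end{equation}
where $C=C(n,N,p,q)$, $\kappa=\kappa(n,p,\ell)$, and $\kappa=1$ if $p\geq2$.
\end{theorem}

The integral in \eqref{eq:modulus} is not an artifact of the proof.

\begin{theorem}\label{thm:time}
Let $\cG$ satisfy \eqref{eq:G} with $\cG(\cdot,1)\in L^1_{\loc}(0,T)$, let $B\Subset\Omega$ be a ball and let $t_0\in(0,T)$. There are an open interval $I\ni t_0$, a constant $c>0$ and a bounded weak solution in $\Omega\times I$ such that
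$$
\sup_{x\in B}|Du(x,t)-Du(x,s)|\geq c\int_s^t\cG(\tau,1)\,d\tau\qquad\text{for all } s<t\text{ in }I.
$$
Hence, for \eqref{eq:dp} with $a\in L^1_{\loc}(0,T)$, all locally bounded weak solutions in subcylinders of $\Omega_T$ have locally H\"older continuous gradients if and only if the primitive of $a$ is locally H\"older continuous.
\end{theorem}

We turn to the exponent. Write $Q_r(z_0)\coloneqq B_r(x_0)\times(t_0-r^2,t_0)$ for $z_0=(x_0,t_0)$, and $Q_r\coloneqq Q_r(0)$. Let $\gamma_*=\gamma_*(n,N,p)$ be the optimal exponent of the parabolic $p$-Laplace system. By this we mean the supremum of those $\gamma\in(0,1]$ for which there is $C$ such that
\begin{equation}\label{eq:gammastar}
\sup_{-1/4<t<0}[Dv(\cdot,t)]_{\gamma;B_{1/2}}\leq C
\end{equation}
for all weak solutions of $v_t=\dv(|Dv|^{p-2}Dv)$ in $Q_1$ with $|Dv|\leq1$.

\begin{theorem}\label{thm:optimal}
Let $a$ be measurable with $0\leq a\leq K$, let $u$ be as in Theorem \ref{thm:main}, and let $0<\gamma<\gamma_*$. If $|Du|\leq M$ in $Q_R(z_0)\subset\Omega_T$, then
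\begin{equation}\label{eq:optimal}
\sup_{t_0-R^2/4<t<t_0}[Du(\cdot,t)]_{\gamma;B_{R/2}(x_0)}\leq C(n,N,p,q,\gamma,K,M,R).
\end{equation}
In time, $Du$ is locally H\"older continuous with exponent $\frac{\gamma}{2+\gamma(2-p)_+}$. In particular, $Du\in C^{\gamma,\frac\gamma2}_{\loc}(\Omega_T)$ for all $\gamma<\gamma_*$ when $p\geq2$.
\end{theorem}

\begin{remark}\label{rem:exponent}
The range of $\gamma$ is independent of $q$ and $a$. Since $a\equiv0$ is allowed, \eqref{eq:optimal} fails for $\gamma\in(\gamma_*,1]$. By contrast, the exponent in \cite{Oh} is smaller than $\gamma_*/2$, and it tends to zero with the H\"older exponent of $a$. We do not settle the endpoint $\gamma=\gamma_*$, and we do not compute $\gamma_*$ in general.

Clearly $\gamma_*=1$ for $p=2$. For $p>2$, the solution $t+\frac{p-1}{p}|x_1|^{\frac p{p-1}}$ shows that $\gamma_*\leq\frac1{p-1}$. For $N=1$, equality was reduced in \cite{LLYZ} to the elliptic $C^{p'}$-conjecture, for which we refer to \cite{ATU} in the plane and to the recent preprints \cite{Cp1,Cp2} in higher dimensions. These works are not used in our proofs.
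\end{remark}

\begin{remark}
Local boundedness of $u$ is necessary for the conclusion of Theorem \ref{thm:main}, and it can fail in the subcritical range already for $a\equiv0$, see \cite[Chapter XII, Section 13]{DB}.

Theorem \ref{thm:general} requires no continuity of $\partial_s\cG$. It covers $\cG(t,s)=s^{p(t)-2}$ for any measurable $p(\cdot)$ with values in $[p,q]$. Here $\cG(t,1)=1$, so $Du$ is H\"older continuous in space and time. For H\"older continuous exponents $p(x,t)$, see \cite{BD}.
\end{remark}

We outline the proofs. Where $|Du|$ has size $\mu$, we measure time by $\int\cG(t,\mu)\,dt$. In this variable the system is again of the form \eqref{eq:G}, now with $\cG(t,1)=1$, so the size of $a$ drops out. We then follow the alternative of DiBenedetto and Friedman \cite{DF,DB}, changing the clock at each step. Near a nonzero gradient we do not linearize completely. We compare with a system which is nonlinear in one scalar component of the gradient, and this component obeys the De Giorgi--Nash theorem. The Lipschitz bound is then deduced from the H\"older estimate by an integration by parts, an idea found in \cite{BDGLS,Ant}. To reach the energy class we mollify in space only, as Bul\'\i\v cek, Gwiazda and Skrzeczkowski \cite{BGS} do in their existence theory. Theorem \ref{thm:optimal} is proved by a compactness argument in the manner of \cite{TU,ATU}.

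Section \ref{sec:prelim} collects the basic tools, and Section \ref{sec:excess} deals with gradients close to a nonzero constant. Sections \ref{sec:second} and \ref{sec:lip} contain the a priori estimates. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:holder}, and Theorems \ref{thm:time} and \ref{thm:optimal} in Section \ref{sec:opt}.

\section{\bf Preliminaries}\label{sec:prelim}
Condition \eqref{eq:G} persists if $p$ is lowered or $q$ is raised. In Sections \ref{sec:prelim}--\ref{sec:holder} we therefore assume
$$
1<p\leq2\leq q.
$$
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,N,p,q$. Mean values are written $f_Q=\fint_Qf\,dz$, and $\sup$, $\inf$, $\osc$ are essential. We fix $0\leq\phi\in C_0^\infty(B_1)$ with $\int\phi=1$ and set $\phi_r\coloneqq r^{-n}\phi(\cdot/r)$.

A \emph{solution on} a cylinder $Q=B\times I$ is a map $u\in C(\overline I;L^2(B,\mr^N))$ such that $Du$, $H(t,|Du|)$ and $\cA(t,Du)$ are integrable on $Q$ and
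\begin{equation}\label{eq:weak}
\int_B\big(u(x,t)-u(x,s)\big)\cdot\psi\,dx=-\int_s^t\!\!\int_B\cA(\tau,Du)\cdot D\psi\,dx\,d\tau
\end{equation}
for all $s,t\in\overline I$ and $\psi\in C_0^\infty(B,\mr^N)$. A weak solution is a solution on every $Q\Subset\Omega_T$.

We call $\cG$ \emph{normalized} if $\cG(t,1)=1$ for all $t$. In that case
\begin{equation}\label{eq:powers}
s^{q-2}\leq\cG(t,s)\leq s^{p-2}\ \ (s\leq1),\qquad s^{p-2}\leq\cG(t,s)\leq s^{q-2}\ \ (s\geq1).
\end{equation}
We call $\cG$ \emph{regular} if it is normalized, of class $C^1$ in $s$, and independent of $s$ on $(0,1/L]$ and on $[L,\infty)$ for some $L>1$ not depending on $t$. No estimate will depend on $L$.

By \eqref{eq:G}, $\cG(t,\cdot)$ is locally Lipschitz and $s\partial_s\cG/\cG\in[p-2,q-2]$. Thus the eigenvalues of $\partial_\xi\cA(t,\xi)$ lie between $(p-1)\cG(t,|\xi|)$ and $(q-1)\cG(t,|\xi|)$. Let $S=|\xi|+|\eta|>0$. Then $S\,|\sigma-|\eta|/S|\leq|\eta+\sigma(\xi-\eta)|\leq S$ for $\sigma\in[0,1]$, and integration along the segment gives
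\begin{equation}\label{eq:mono}
\begin{aligned}
(\cA(t,\xi)-\cA(t,\eta))\cdot(\xi-\eta)&\geq c\,\cG(t,S)|\xi-\eta|^2,\\
|\cA(t,\xi)-\cA(t,\eta)|&\leq C\,\cG(t,S)|\xi-\eta|.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:Aholder}
|\cA(t,\xi)-\cA(t,\eta)|\leq C(M)\,\cG(t,1)|\xi-\eta|^{p-1}\qquad\text{if }|\xi|,|\eta|\leq M.
\end{equation}

Put $g(t,s)\coloneqq s\cG(t,s)$ and $\varphi(t,s)\coloneqq\int_0^sg(t,\sigma)\,d\sigma$, and let $\varphi^*(t,\cdot)$ be the Young conjugate of $\varphi(t,\cdot)$. Both functions are convex and doubling, with constants depending only on $p$ and $q$. For $\vartheta\in(0,1)$,
\begin{equation}\label{eq:young}
\tfrac1qH\leq\varphi\leq H,\qquad\varphi^*(t,g(t,s))\leq H(t,s),\qquad ys\leq\vartheta\varphi(t,s)+C_\vartheta\varphi^*(t,y).
\end{equation}

Next we introduce the intrinsic geometry. For $\rho,\mu>0$ let
$$
Q^\mu_\rho(z_0)\coloneqq B_\rho(x_0)\times(t',t_0),\qquad\text{where }\int_{t'}^{t_0}\cG(t,\mu)\,dt=\rho^2,
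$$
provided that such a $t'$ exists. Given a solution on this cylinder, set
\begin{equation}\label{eq:scaling}
\tau=\frac1{\rho^2}\int_{t_0}^t\cG(\sigma,\mu)\,d\sigma,\qquad
\widetilde u(y,\tau)=\frac{u(x_0+\rho y,t)}{\mu\rho},\qquad
\widetilde\cG(\tau,s)=\frac{\cG(t,\mu s)}{\cG(t,\mu)}.
\end{equation}
The map $t\mapsto\tau$ is absolutely continuous with positive derivative almost everywhere, so its inverse is absolutely continuous too. Changing variables in \eqref{eq:weak}, we see that $\widetilde u$ is a solution on $Q_1$ for $\widetilde\cG$, with $D\widetilde u=Du/\mu$. The function $\widetilde\cG$ is normalized and satisfies \eqref{eq:G}, and it is regular if $\cG$ is. For $0<r\leq1$, the cylinder $Q_r$ corresponds to $Q^\mu_{r\rho}(z_0)$.

For $B_r(x_0)\subset B$ consider the weighted mean $\xi_r(t)\coloneqq\int Du(x,t)\phi_r(x-x_0)\,dx$. After an integration by parts it is defined for every $t$, and by \eqref{eq:weak} it is absolutely continuous, with
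\begin{equation}\label{eq:mean}
|\xi_r'(t)|\leq\frac C{r^2}\fint_{B_r(x_0)}|\cA(t,Du)-\cA(t,\eta(t))|\,dx
\end{equation}
for any matrix valued function $\eta(t)$. This converts spatial regularity into regularity in time.

\begin{lemma}\label{lem:time}
Let $u$ be a solution on $B\times(s,t)$, $B=B_R(x_0)$, and let $\gamma\in(0,1)$. If $\sup_B|Du(\cdot,\tau)|+[Du(\cdot,\tau)]_{\gamma;B}\leq M$ for all $\tau\in[s,t]$, then
$$
|Du(x_0,t)-Du(x_0,s)|\leq C(M,R,\gamma)\,\Theta^{\frac{\gamma}{2+\gamma(2-p)}},\qquad\Theta\coloneqq\int_s^t\cG(\tau,1)\,d\tau.
$$
\end{lemma}
\begin{proof}
By \eqref{eq:mean} with $\eta(\tau)=Du(x_0,\tau)$ and by \eqref{eq:Aholder}, the left-hand side is at most $Cr^\gamma+Cr^{\gamma(p-1)-2}\Theta$ for $r\leq R$. Choose $r^{2+\gamma(2-p)}=\Theta$. If this gives $r>R$, use $|Du|\leq M$ instead.
\end{proof}

We use the solvability of Cauchy--Dirichlet problems for Lipschitz, strongly monotone fields \cite{Lions}, and the following two classical facts.

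\smallskip
\noindent(F1) \cite{GS,KL}. Let $v\in L^2(-1,0;W^{1,2}(B_1,\mr^N))$ solve $v_t=\dv F$ in $Q_1$, where $F\cdot Dv\geq c_0|Dv|^2$ and $c_0|F|\leq|Dv|$. Then $\|Dv\|_{L^{2+\chi}(Q_{1/2})}\leq C\|Dv\|_{L^2(Q_1)}$, with $\chi\in(0,1)$ and $C$ depending on $n,N,c_0$.

\smallskip
\noindent(F2) \cite{Moser,Tru}. Consider a scalar equation $y_t=\dv(\mathbf a\,Dy)$ in $Q_1$ with bounded, measurable, uniformly elliptic $\mathbf a$. Subsolutions are locally bounded above. The parabolic $\beta_0$-H\"older seminorm of a solution on $Q_{1/2}$ is at most $C\|y\|_{L^2(Q_1)}$, for some $\beta_0\in(0,1)$. Nonnegative supersolutions satisfy, for $0<\sigma<\frac14$,
$$
\int_{-1/4}^{-2\sigma^2}\!\!\int_{B_{1/2}}y\,dx\,dt\leq C_\sigma\inf_{Q_\sigma}y.
$$
The constants depend only on $n$, the ellipticity bounds and, where indicated, $\sigma$.

\section{\bf Excess decay near a nonzero gradient}\label{sec:excess}
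In this section $\cG$ need not be regular.

\begin{lemma}\label{lem:eps}
There is $\beta_0\in(0,1)$, depending only on $n,p,q$, such that for each $\beta\in(0,\beta_0)$ there are $\varepsilon\in(0,\frac14]$ and $C$ with the following property. Let $\cG$ be normalized and let $u$ be a solution on $Q_1$ with $|Du|\leq1$. If
$$
\fint_{Q_1}|Du-\xi|^2\,dz\leq\varepsilon^2\qquad\text{for some $\xi$ with }\tfrac34\leq|\xi|\leq1,
$$
then $\osc_{Q_r}Du\leq Cr^\beta$ for $0<r\leq1$.

If, in addition, $\partial_sg(t,\cdot)$ is $\Lambda$-Lipschitz on $[\frac14,\frac54]$ for all $t$, then every $\beta\in(0,1)$ is admissible, with $\varepsilon$ and $C$ depending also on $\Lambda$.
\end{lemma}
\begin{proof}
We first take any $\xi$ with $\frac12\leq|\xi|\leq1$ and prove a decay estimate for
$$
E\coloneqq\Big(\fint_{Q_1}|Du-\xi|^2\,dz\Big)^{\frac12}\leq2.
$$
The map $v\coloneqq u-\xi x$ solves $v_t=\dv[\cA(t,\xi+Dv)-\cA(t,\xi)]$. Since $\frac12\leq|Du|+|\xi|\leq2$, \eqref{eq:mono} and \eqref{eq:powers} allow us to apply (F1), and
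\begin{equation}\label{eq:meyers}
\iint_{Q_{1/2}}|Dv|^4\,dz\leq C\iint_{Q_{1/2}}|Dv|^{2+\chi}\,dz\leq CE^{2+\chi}.
\end{equation}

We now construct the comparison system. Let $e\coloneqq\xi/|\xi|$ and $b(t)\coloneqq\cG(t,|\xi|)$. Define $f(t,y)\coloneqq g(t,|\xi|+y)-g(t,|\xi|)$ for $|y|\leq\frac14$, and extend $f(t,\cdot)$ continuously to $\mr$ with slope one. Then $c\leq b\leq C$ and $c\leq\partial_yf\leq C$. Therefore
$$
\cM(t,\zeta)\coloneqq b(t)\zeta^\perp+f(t,e\cdot\zeta)\,e,\qquad\zeta^\perp\coloneqq\zeta-(e\cdot\zeta)e,
$$
is Lipschitz and strongly monotone in $\zeta\in\mr^{N\times n}$. For $|\zeta|\leq\frac14$ we have
$$
|\xi+\zeta|=|\xi|+e\cdot\zeta+O(|\zeta|^2),\qquad\frac{\xi+\zeta}{|\xi+\zeta|}=e+\frac{\zeta^\perp}{|\xi|}+O(|\zeta|^2).
$$
As $g(t,\cdot)$ is Lipschitz on $[\frac14,\frac54]$, it follows that
\begin{equation}\label{eq:quadratic}
|\cA(t,\xi+\zeta)-\cA(t,\xi)-\cM(t,\zeta)|\leq C|\zeta|^2.
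\end{equation}
For $\frac14\leq|\zeta|\leq2$ this inequality is trivial. Under the additional assumption of the lemma we take instead $f(t,y)\coloneqq\partial_sg(t,|\xi|)\,y$, and \eqref{eq:quadratic} remains true.

Let $w$ solve $w_t=\dv\cM(t,Dw)$ in $Q_{1/2}$ with $w=v$ on the parabolic boundary. Testing with $v-w$ and using \eqref{eq:quadratic} and \eqref{eq:meyers}, we get
\begin{equation}\label{eq:comp}
\iint_{Q_{1/2}}|Dv-Dw|^2\,dz\leq CE^{2+\chi},\qquad\iint_{Q_{1/2}}|Dw|^2\,dz\leq CE^2.
\end{equation}
Difference quotients show that $D^2w$ is locally square integrable. With $y\coloneqq e\cdot Dw$, the system for $w$ reads
\begin{equation}\label{eq:w}
w_t-b(t)\Delta w=\dv F,\qquad F\coloneqq\big(f(t,y)-b(t)y\big)e.
\end{equation}
We differentiate the $l$-th equation in $x_k$, multiply by $e^l_k$ and sum. This gives the scalar equation
$$
y_t=\dv\Big(\big[b(t)(\mathrm{Id}-P)+\partial_yf(t,y)P\big]Dy\Big),\qquad P_{ik}\coloneqq\sum_le_i^le_k^l.
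$$
Here $\partial_yf$ is a Borel representative with values in $[c,C]$. Since $0\leq P\leq\mathrm{Id}$, the equation is uniformly parabolic. By (F2) and \eqref{eq:comp},
\begin{equation}\label{eq:F}
|F(x,t)-F(0,t)|\leq C|y(x,t)-y(0,t)|\leq CE|x|^{\beta_0}\qquad\text{in }Q_{1/4}.
\end{equation}
Under the additional assumption, the coefficients of the scalar equation depend only on $t$. Then $Dy$ solves the same equation, $|Dy|\leq CE$ in $Q_{1/4}$, and \eqref{eq:F} holds with any $\beta_0<1$.

For $r\leq\frac14$ let $\overline w$ solve $\overline w_t=b(t)\Delta\overline w$ in $Q_r$ with the boundary values of $w$. By \eqref{eq:w} and \eqref{eq:F}, $\iint_{Q_r}|Dw-D\overline w|^2\,dz\leq CE^2r^{n+2+2\beta_0}$. The map $D\overline w$ is caloric after a bi-Lipschitz change of time. Hence $\Phi(r)\coloneqq\iint_{Q_r}|Dw-(Dw)_{Q_r}|^2\,dz$ satisfies
$$
\Phi(\sigma)\leq C(\sigma/r)^{n+4}\Phi(r)+CE^2r^{n+2+2\beta_0}\qquad\text{for }0<\sigma\leq r\leq\tfrac14.
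$$
The usual iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} yields $\Phi(\sigma)\leq CE^2\sigma^{n+2+2\beta_0}$. Together with \eqref{eq:comp}, this shows
$$
\fint_{Q_\sigma}|Du-(Du)_{Q_\sigma}|^2\,dz\leq C\big(\sigma^{2\beta_0}+\sigma^{-n-2}E^\chi\big)E^2.
$$
We fix $\sigma$, and then $\varepsilon_0$, so that the right-hand side is at most $\sigma^{2\beta}E^2$ whenever $E\leq\varepsilon_0$. Note that $|(Du)_{Q_\sigma}|\leq1$ and $|(Du)_{Q_\sigma}-\xi|\leq\sigma^{-\frac{n+2}2}E$.

Finally, let $\xi$ be as in the statement and $z\in\overline{Q_{1/2}}$. We apply the decay estimate successively on the cylinders $Q_{\sigma^j/2}(z)$, using \eqref{eq:scaling} with $\mu=1$. The excess at step $j$ is at most $C\varepsilon\sigma^{j\beta}$. The reference matrices move by at most $C\varepsilon$ in total, so for small $\varepsilon$ their norms stay in $[\frac12,1]$ and the iteration never stops. Thus
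$$
\fint_{Q_r(z)}|Du-(Du)_{Q_r(z)}|^2\,dz\leq Cr^{2\beta}\qquad\text{for }r\leq\tfrac12,\ z\in\overline{Q_{1/2}}.
$$
Campanato's characterization \cite{DaPrato} gives the assertion for $r\leq\frac12$. For larger $r$ it follows from $|Du|\leq1$.
\end{proof}

\section{\bf Second order estimates and oscillation decay}\label{sec:second}
Throughout this section $\cG$ is regular. Then $\cA(t,\cdot)$ is $C^1$, Lipschitz and strongly monotone, uniformly in $t$. Given a solution $u$, we write $W\coloneqq|Du|$, $Y\coloneqq W^2$, and
$$
e\coloneqq\frac{Du}W,\qquad\theta\coloneqq\frac{W\partial_s\cG(t,W)}{\cG(t,W)},\qquad P_{ik}\coloneqq\sum_le_i^le_k^l,\qquad\mathbf a\coloneqq\cG(t,W)(\mathrm{Id}+\theta P),
$$
with $e=0$ and $\theta=0$ where $W=0$. The eigenvalues of $\mathbf a$ lie between $(p-1)\cG(t,W)$ and $(q-1)\cG(t,W)$.

\begin{lemma}\label{lem:sub}
Let $u$ be a solution on $Q_1$. Then $D^2u\in L^2(Q_r)$ and $Du\in L^\infty(Q_r)$ for $r<1$, and
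\begin{equation}\label{eq:sub}
Y_t-\dv(\mathbf a\,DY)\leq-2(p-1)\cG(t,W)|D^2u|^2
\end{equation}
in the sense of distributions.
\end{lemma}
\begin{proof}
Difference quotients in $x$ give $D^2u\in L^2(Q_r)$, and we may differentiate the system:
$$
\partial_tD_ku^l=\sum_iD_i\Big[\cG(t,W)\big(D_{ik}u^l+\theta\,e_i^lD_kW\big)\Big].
$$
Let $\Psi\in C^2([0,\infty))$ have bounded second derivative, and suppose that $\Psi(s)=s^2$ or that $\Psi$ vanishes near zero. We test with $\Psi'(W)e_k^l$ times a smooth compactly supported function and sum over $k,l$. The chain rule in time applies, because $Du$ is locally in $L^2(W^{1,2})$ and $\partial_tDu$ is locally in $L^2(W^{-1,2})$. Using $\sum_{i,l}e_i^lD_{ik}u^l=D_kW$, we obtain
\begin{align*}
\partial_t\Psi(W)-\dv\big(\mathbf a\,D\Psi(W)\big)
&=-\cG(t,W)\frac{\Psi'(W)}W\big(|D^2u|^2+\theta|DW|^2\big)\\
&\quad-\Big(\Psi''(W)-\frac{\Psi'(W)}W\Big)\mathbf a\,DW\cdot DW.
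\end{align*}
Recall that $|DW|\leq|D^2u|$ and $\theta\geq p-2$. The choice $\Psi(s)=s^2$ thus gives \eqref{eq:sub}.

Next let $\Psi$ be convex, zero on $[0,L]$, and affine with positive slope on $[L+1,\infty)$. Since $\theta=0$ where $W\geq L$, the right-hand side is nonpositive. So $\Psi(W)$ is a subsolution in the energy class, and it is locally bounded by (F2).
\end{proof}

We fix $\beta\coloneqq\beta_0/2$ and prove the alternative.

\begin{lemma}\label{lem:alt}
There are $\eta,\sigma\in(0,1)$ and $C$, depending only on $n,N,p,q$, such that every solution on $Q_1$ with $|Du|\leq1$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $|Du|\leq\eta$ in $Q_\sigma$;
\item[(ii)] $\osc_{Q_r}Du\leq Cr^\beta$ for all $0<r\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\{Y\geq\frac12\}$, the function $\cG(t,W)$ and the eigenvalues of $\mathbf a$ lie in $[c,C]$. Let $\nu\in(0,\frac18]$, to be chosen below.

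Suppose first that $|Q_{1/2}\cap\{Y\leq1-\nu\}|>\nu|Q_{1/2}|$. By \eqref{eq:sub}, $y\coloneqq\min\{1-Y,\frac12\}$ is a nonnegative supersolution. We may replace $\mathbf a$ by the identity on $\{Y\leq\frac12\}$, where $Dy=0$, so its equation is uniformly parabolic. Moreover, $y\geq\nu$ on a subset of $B_{1/2}\times(-\frac14,-\frac\nu8)$ of measure at least $\frac\nu2|Q_{1/2}|$. By (F2) with $\sigma=\sqrt\nu/4$, we get $y\geq c(\nu)$ in $Q_\sigma$, which is (i).

Suppose now that
\begin{equation}\label{eq:small}
|Q_{1/2}\cap\{Y\leq1-\nu\}|\leq\nu|Q_{1/2}|.
\end{equation}
For $0<\delta\leq\frac14$ let $Z\coloneqq(Y-1+2\delta)_+\leq2\delta$. We test \eqref{eq:sub} with $Z\zeta^2$, where the cutoff function $\zeta$ equals one in $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. After absorbing the term with $DZ$, we find $\iint\zeta^2Z|D^2u|^2\,dz\leq C\iint_{Q_1}Z^2\,dz\leq C\delta^2$. Hence
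\begin{equation}\label{eq:D2}
\iint_{Q_{1/2}\cap\{Y>1-\delta\}}|D^2u|^2\,dz\leq C\delta.
\end{equation}
Let $V\coloneqq h(Y)Du$, where $h$ is zero on $[0,\frac34]$, one on $[\frac78,1]$, and affine in between. We use H\"older's inequality, \eqref{eq:small}, and \eqref{eq:D2} with $\delta=\nu$ and with $\delta=\frac14$. This gives
$$
\iint_{Q_{1/2}}|DV|\,dz\leq C\iint_{Q_{1/2}\cap\{Y>1-\nu\}}|D^2u|\,dz+C\iint_{Q_{1/2}\cap\{\frac34<Y\leq1-\nu\}}|D^2u|\,dz\leq C\nu^{\frac12}.
$$
Also $\iint_{Q_{1/2}}|Du-V|\,dz\leq C\nu$ by \eqref{eq:small}. For the weighted mean $\xi_{1/2}(t)$ centered at the origin, Poincar\'e's inequality on time slices therefore yields
$$
\iint_{Q_{1/2}}|Du-\xi_{1/2}(t)|\,dz\leq C\nu^{\frac12}.
$$
By \eqref{eq:mean}, \eqref{eq:Aholder} and Jensen's inequality, $\int_{-1/4}^0|\xi_{1/2}'|\,dt\leq C\nu^{\frac{p-1}2}$. The matrix $\xi\coloneqq\xi_{1/2}(0)$ thus satisfies $|\xi|\leq1$ and
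$$
\fint_{Q_{1/2}}|Du-\xi|^2\,dz\leq2\fint_{Q_{1/2}}|Du-\xi|\,dz\leq C\nu^{\frac{p-1}2}.
$$
By \eqref{eq:small}, also $|\xi|\geq(1-\nu)^{\frac32}-C\nu^{\frac{p-1}2}$. We fix $\nu$ so small that Lemma \ref{lem:eps} applies on $Q_{1/2}$, and (ii) follows.
\end{proof}

\begin{proposition}\label{prop:osc}
There are $\alpha\in(0,1)$ and $C$, depending only on $n,N,p,q$, such that every solution on $Q_1$ with $|Du|\leq1$ satisfies $\osc_{Q_r}Du\leq Cr^\alpha$ for $0<r\leq1$.
\end{proposition}
\begin{proof}
With $\eta$ and $\sigma$ from Lemma \ref{lem:alt}, set
$$
\mu_j\coloneqq\eta^j,\qquad\rho_j\coloneqq\big(\sigma\eta^{\frac{q-2}2}\big)^j,\qquad r_j\coloneqq\rho_j\mu_j^{\frac{2-p}2}=\big(\sigma\eta^{\frac{q-p}2}\big)^j.
$$
Choose $\alpha\in(0,\beta]$ with $\eta\leq r_1^\alpha$, so that $\mu_j\leq r_j^\alpha$. We have $\cG(t,\mu_{j+1})\geq\eta^{q-2}\cG(t,\mu_j)$ and $\cG(t,\mu_j)\leq\mu_j^{p-2}$. Hence the cylinders below, all with vertex at the origin, are well defined, and
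\begin{equation}\label{eq:nested}
Q^{\mu_{j+1}}_{\rho_{j+1}}\subset Q^{\mu_j}_{\sigma\rho_j},\qquad Q_r\subset Q^{\mu_j}_{\rho_jr/r_j}\quad\text{for }0<r\leq r_j.
\end{equation}
Suppose that $|Du|\leq\mu_j$ in $Q^{\mu_j}_{\rho_j}$, as is the case for $j=0$. We rescale by \eqref{eq:scaling} and apply Lemma \ref{lem:alt}. If (i) holds, the first inclusion in \eqref{eq:nested} gives the same hypothesis for $j+1$.

Let $J\leq\infty$ be the first index at which (i) fails. For $j<J$ and $r_{j+1}<r\leq r_j$, the second inclusion gives $\osc_{Q_r}Du\leq2\mu_j\leq Cr^\alpha$. If $J<\infty$ and $r\leq r_J$, the same inclusion and (ii) give $\osc_{Q_r}Du\leq C\mu_J(r/r_J)^\beta\leq Cr^\alpha$.
\end{proof}

\section{\bf Lipschitz bounds}\label{sec:lip}
Let $\ell$ be as in Theorem \ref{thm:general}, and put
$$
d\coloneqq1-\frac{2-p}2\Big(1+\frac n\ell\Big),\qquad\kappa\coloneqq\frac{4-p}{2d}.
$$
Thus $d=\frac p2$ for $\ell=\infty$ and $d=\frac{(n+2)p-2n}4$ for $\ell=2$. In both cases $d>0$, and $\kappa=1$ if $p=2$.

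\begin{proposition}\label{prop:lip}
Let $\cG$ be regular, let $u$ be a solution on an open cylinder containing $\overline{Q_1}$, and let $U\coloneqq\sup_{-1\leq t\leq0}\|u(\cdot,t)\|_{L^\ell(B_1)}$. Then
$$
\sup_{B_{1/2}}|Du(\cdot,0)|+[Du(\cdot,0)]_{\alpha;B_{1/2}}\leq C(1+U)^\kappa.
$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem:sub}, Proposition \ref{prop:osc} and \eqref{eq:scaling}, $Du$ is continuous on $\overline{Q_1}$. Suppose that $|Du|\leq\mu$ in $Q_r(z_0)\subset Q_1$ with $\mu\geq1$, and put $\rho\coloneqq r\mu^{\frac{p-2}2}$. Since $\cG(t,\mu)\geq\mu^{p-2}$, we have $Q^\mu_\rho(z_0)\subset Q_r(z_0)$, and Proposition \ref{prop:osc} gives
\begin{equation}\label{eq:slice}
|Du(x,t_0)-Du(z_0)|\leq C\mu\Big(\frac{|x-x_0|}\rho\Big)^\alpha\qquad\text{for }x\in B_\rho(x_0).
\end{equation}

Let $\delta(z)\coloneqq\min\{1-|x|,\sqrt{1+t}\}$ and $k\coloneqq(1+\frac n\ell)/d$. Let $K$ be the maximum of $\delta^k|Du|$ over $\overline{Q_1}$, attained at $z_0$, and assume that $K\geq1$. Write $\delta_0\coloneqq\delta(z_0)$ and $m\coloneqq|Du(z_0)|\geq1$. In $Q_{\delta_0/2}(z_0)$ we have $\delta\geq\delta_0/2$, and therefore $|Du|\leq\mu\coloneqq2^km$.

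We apply \eqref{eq:slice} with $r=\delta_0/2$. It shows that $|Du(\cdot,t_0)-Du(z_0)|\leq m/2$ in $B_s(x_0)$, where $s\coloneqq c\,\delta_0m^{\frac{p-2}2}$ with a small constant $c$. Integration by parts and H\"older's inequality give
$$
\frac m2\leq\Big|\int Du(x,t_0)\phi_s(x-x_0)\,dx\Big|\leq Cs^{-1-\frac n\ell}U.
$$
This means that $K^d=m^d\delta_0^{1+\frac n\ell}\leq CU$. Hence, whether or not $K\geq1$, we have $|Du|\leq M\coloneqq C(1+U)^{\frac1d}$ in $Q_{3/4}$, with $M\geq1$.

Finally, use \eqref{eq:slice} with $\mu=M$, $r=\frac14$ and $z_0\in B_{1/2}\times\{0\}$. We obtain $[Du(\cdot,0)]_{\alpha;B_{1/2}}\leq CM^{1+\frac{\alpha(2-p)}2}\leq C(1+U)^\kappa$.
\end{proof}

\section{\bf H\"older continuity of the gradient}\label{sec:holder}
We now pass from regular systems to general ones. Let $\cG$ be normalized. The function $\sigma\mapsto\log\cG(t,e^\sigma)$ has slopes in $[p-2,q-2]$, an interval containing zero. Restrict it to $[-k,k]$, extend it continuously by constants, and mollify it at scale $1/k$. Call the result $\Gamma_k(t,\sigma)$, and set
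$$
\cG_k(t,s)\coloneqq\exp\big(\Gamma_k(t,\log s)-\Gamma_k(t,0)\big).
$$
Each $\cG_k$ is regular and satisfies \eqref{eq:G}. By \eqref{eq:powers}, the associated functions $\cA_k,\varphi_k,\varphi_k^*$ converge to $\cA,\varphi,\varphi^*$ on bounded sets, uniformly in all variables including $t$.

\begin{lemma}\label{lem:approx}
Let $\cG$ be normalized and let $u$ be a solution on $Q_1$. There are solutions $u_j$ on $Q\coloneqq Q_{3/4}$ of regular systems such that
$$
\sup_t\|u_j(\cdot,t)-u(\cdot,t)\|_{L^2(B_{3/4})}\to0,\qquad\limsup_{j\to\infty}\|u_j\|_{L^\infty(Q)}\leq\|u\|_{L^\infty(Q_1)}.
$$
\end{lemma}
\begin{proof}
We first construct boundary data. Let $F\coloneqq\cA(t,Du)$ and $t_1\coloneqq-\frac9{16}$. For $\delta<\frac18$ let $u^\delta$ and $F^\delta$ be the convolutions with $\phi_\delta$ in the variable $x$ only. Then $u^\delta$ and $Du^\delta$ are bounded in $Q$, $u^\delta\to u$ in $C([t_1,0];L^2(B_{3/4}))$, and $\partial_tu^\delta=\dv F^\delta$. Since $\varphi$ does not depend on $x$, Jensen's inequality on each slice and \eqref{eq:young} give
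$$
\varphi(t,|Du^\delta|)+\varphi^*(t,|F^\delta|)+\varphi^*(t,|\cA(t,Du^\delta)|)\leq C\,H(t,|Du|)*\phi_\delta.
$$
The right-hand side converges in $L^1(Q)$, and $F^\delta-\cA(t,Du^\delta)\to0$ almost everywhere. By doubling and Vitali's theorem,
\begin{equation}\label{eq:vitali}
\sup_\delta\iint_Q\varphi(t,|Du^\delta|)\,dz<\infty,\qquad\lim_{\delta\to0}\iint_Q\varphi^*\big(t,|F^\delta-\cA(t,Du^\delta)|\big)\,dz=0.
\end{equation}
The field $F^\delta$ may be unbounded in time. Let $F^{\delta,\lambda}(\cdot,t)$ equal $F^\delta(\cdot,t)$ if $\|F(\cdot,t)\|_{L^1(B_1)}\leq\lambda$ and zero otherwise, and put
$$
u^{\delta,\lambda}(\cdot,t)\coloneqq u^\delta(\cdot,t_1)+\int_{t_1}^t\dv F^{\delta,\lambda}(\cdot,\tau)\,d\tau.
$$
Then $F^{\delta,\lambda}$ is bounded and $u^{\delta,\lambda}$ is Lipschitz in $Q$. As $\lambda\to\infty$, we have $u^{\delta,\lambda}\to u^\delta$ and $Du^{\delta,\lambda}\to Du^\delta$ uniformly. By dominated convergence, the two integrals in \eqref{eq:vitali} formed with $u^{\delta,\lambda}$ and $F^{\delta,\lambda}$ converge to those formed with $u^\delta$ and $F^\delta$. For fixed $\delta$ and $\lambda$ all arguments are bounded, so replacing $\cG$ by $\cG_k$ changes these integrals by $o(1)$ as $k\to\infty$.

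We choose successively $\delta$ small, $\lambda$ large and $k$ large, and relabel. This produces regular functions $\cG_j$, Lipschitz maps $v_j$ and bounded fields $F_j$ with
$$
\partial_tv_j=\dv F_j,\qquad v_j\to u\ \text{ in }C([t_1,0];L^2),\qquad\limsup_j\|v_j\|_{L^\infty(Q)}\leq\|u\|_{L^\infty(Q_1)},
$$
and
$$
\iint_Q\varphi_j(t,|Dv_j|)\,dz\leq C_u,\qquad\varepsilon_j\coloneqq\iint_Q\varphi_j^*\big(t,|F_j-\cA_j(t,Dv_j)|\big)\,dz\to0,
$$
where $C_u$ does not depend on $j$.

Let $u_j$ solve $\partial_tu_j=\dv\cA_j(t,Du_j)$ in $Q$ with $u_j=v_j$ on the parabolic boundary. Put $w\coloneqq u_j-v_j$ and $\mathcal D\coloneqq(\cA_j(t,Du_j)-\cA_j(t,Dv_j))\cdot Dw\geq0$. If $|Dw|>2|Dv_j|$, then $|Du_j|+|Dv_j|$ is comparable to $|Dw|$. So \eqref{eq:mono} gives, in all cases,
$$
\varphi_j(t,|Dw|)\leq C\mathcal D+C\varphi_j(t,|Dv_j|).
$$
Testing with $w$ on $Q^\tau\coloneqq Q\cap\{t<\tau\}$ and using \eqref{eq:young}, we find
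\begin{align*}
\frac12\|w(\cdot,\tau)\|_{L^2}^2+\iint_{Q^\tau}\mathcal D\,dz
&=\iint_{Q^\tau}\big(F_j-\cA_j(t,Dv_j)\big)\cdot Dw\,dz\\
&\leq C\vartheta\iint_{Q^\tau}\mathcal D\,dz+C\vartheta C_u+C_\vartheta\varepsilon_j.
\end{align*}
For small $\vartheta$ the first term on the right is absorbed. Letting $j\to\infty$ and then $\vartheta\to0$ proves the first assertion.

For the second, let $K\coloneqq\|v_j\|_{L^\infty(Q)}$ and test the system for $u_j$ with $(1-K/|u_j|)_+u_j$, which vanishes on the parabolic boundary. The elliptic term is nonnegative because of the radial structure. Thus $\int(|u_j|-K)_+^2\,dx$ is nonincreasing in time, and $|u_j|\leq K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
We prove \eqref{eq:quant}, using only that $u$ is a solution on $B_R(x_0)\times(t_1,t_0)$.

Assume first that $\cG$ is normalized and that this cylinder is $Q_1$. For $-\frac14<t<0$, we apply Proposition \ref{prop:lip}, after scaling, to the maps $u_j$ of Lemma \ref{lem:approx} on $Q_{1/2}(0,t)\Subset Q_{3/4}$. This bounds $Du_j(\cdot,t)$ in $C^\alpha(B_{1/4})$ by $C(1+U+o(1))^\kappa$. Such a bound passes to $L^2$-limits. Letting $j\to\infty$ and then $t\uparrow0$, we obtain \eqref{eq:quant}.

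In the general case let
$$
t_*\coloneqq\inf\Big\{s\in[t_1,t_0]:\int_s^{t_0}\cG(t,1)\,dt<R^2\Big\},\qquad\Theta\coloneqq\int_{t_*}^{t_0}\cG(t,1)\,dt\leq R^2.
$$
If $\Theta=R^2$, then \eqref{eq:scaling} with $\mu=1$ and $\rho=R$ reduces the claim to the first case.

If $\Theta<R^2$, then $t_*>t_1$, and $\cG(\cdot,1)$ is not integrable on any interval $(s,t_*)$. Let $\xi_r(t)$ be the weighted mean of $Du$ over an arbitrary ball contained in $B_R(x_0)$. It is continuous in $t$, and by Jensen's inequality
$$
\varphi(t,|\xi_r(t)|)\leq C(r)\int_{B_R(x_0)}H(t,|Du|)\,dx\in L^1(t_1,t_0).
$$
If $\xi_r(t_*)\neq0$, the left-hand side is at least a positive multiple of $\cG(t,1)$ near $t_*$, which is impossible. Hence all these means vanish at $t_*$, and $u(\cdot,t_*)$ is constant in $B_R(x_0)$. For $t<t_*$ we redefine $u(\cdot,t)$ to be this constant and $\cG(t,\cdot)$ to be one. The result is a solution on $B_R(x_0)\times(t_*-(R^2-\Theta),t_0)$, to which the previous case applies. This proves \eqref{eq:quant}.

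Now let $\Omega'\Subset\Omega$ and $[t_2,t_3]\subset(0,T)$. Put $t_1\coloneqq t_2/2$, and choose $R<\operatorname{dist}(\Omega',\partial\Omega)$ with $R^2\leq\int_{t_1}^{t_2}\cG(t,1)\,dt$. Take $\ell=2$ if $p>\frac{2n}{n+2}$ and $\ell=\infty$ otherwise. Then \eqref{eq:quant} bounds $Du(\cdot,t)$ in $C^\alpha(\overline{\Omega'})$ uniformly for $t\in[t_2,t_3]$. Since $u$ is continuous in time with values in $L^2_{\loc}$, the Arzel\`a--Ascoli theorem shows that $Du$ is continuous in $\Omega_T$. Lemma \ref{lem:time} gives \eqref{eq:modulus}, because $2+\alpha(2-p)\leq3$. The last statement of Theorem \ref{thm:main} follows from H\"older's inequality.
\end{proof}

\section{\bf Optimal regularity in time and in space}\label{sec:opt}
We return to arbitrary $1<p<q$. The preceding results are applied with $\min\{p,2\}$ and $\max\{q,2\}$.

We first record a compactness property. Let $u$ be a solution on $Q_R(z_0)$ with $|Du|\leq M$ and $\cG(\cdot,1)\leq K+1$. The flux is then bounded. Testing \eqref{eq:weak} with a bump function of width $|t-s|^{1/2}$ gives $|u(x,t)-u(x,s)|\leq C|t-s|^{1/2}$. Hence \eqref{eq:quant} with $\ell=\infty$, applied to $u$ minus a constant, and Lemma \ref{lem:time} show the following.

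\smallskip
\noindent(U) For each $r<R$, the maps $u$ and $Du$ have a modulus of continuity on $\overline{Q_r(z_0)}$ which depends only on $n,N,p,q,K,M,R,r$.

\begin{proof}[Proof of Theorem \ref{thm:time}]
Let $\tau_0\coloneqq2^{-\max\{q,2\}-2}$. Choose $\rho>0$ so small that $B$ contains a segment of length $2\pi\rho$ parallel to the $x_1$-axis, and that $\int_I\cG(t,1)\,dt=\tau_0\rho^2$ for some open interval $I\Subset(0,T)$ containing $t_0$. By \eqref{eq:scaling} with $\mu=1$, we may assume that $\rho=1$, $I=(0,\tau_0)$ and $\cG$ is normalized. We construct a solution with one nonzero component, which depends only on $(x_1,t)$ and is $2\pi$-periodic in $x_1$. Integrals in $x_1$ are taken over one period.

Let $u_k$ be the periodic solution for $\cG_k$ with initial value $\sin x_1$. Then $|u_k|\leq1$, $\int u_k\,dx_1=0$, and
\begin{equation}\label{eq:energy}
\frac12\int\big(u_k(x_1,s)^2-u_k(x_1,t)^2\big)\,dx_1=\int_s^t\!\!\int H_k(\tau,|Du_k|)\,dx_1\,d\tau\leq\frac\pi2.
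\end{equation}
Since $|\cA_k(t,\xi)|\leq2^{\max\{q,2\}-1}+\frac12H_k(t,|\xi|)$, testing with $\sin x_1$ yields
$$
\int|Du_k|\,dx_1\geq\int u_k\sin x_1\,dx_1\geq\pi-\frac\pi4-\frac\pi4=\frac\pi2\qquad\text{for }t\in I.
$$
By \eqref{eq:quant} and (U), a subsequence of $u_k$ converges to a weak solution $u$, locally uniformly together with the gradients. The limit inherits the bound $|u|\leq1$, the zero mean, the identity in \eqref{eq:energy} and the last inequality. By Jensen's inequality, $\int H(t,|Du|)\,dx_1\geq2\pi\varphi(t,\frac14)\geq c$. Therefore
$$
c\,(t-s)\leq\int|u(x_1,s)-u(x_1,t)|\,dx_1\leq C\sup_{x_1}|Du(x_1,s)-Du(x_1,t)|,
$$
where the last step uses that $u$ has mean zero. This is the required lower bound. Combined with \eqref{eq:modulus}, it gives the stated equivalence.
\end{proof}

From now on $\cA$ is given by \eqref{eq:dp}. We fix $0<\gamma<\gamma_*$ and put $\omega\coloneqq2+\gamma(2-p)$. Then $\omega>1$, because $\gamma_*\leq\frac1{p-1}$ for $p>2$ by the example in Remark \ref{rem:exponent}. We treat separately the points where the gradient is not small and those where it is small.

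\begin{lemma}\label{lem:nondeg}
Let $0\leq a\leq K$ and $\delta>0$. Let $u$ be a solution on $Q_R(z_0)$ with $|Du|\leq M$ and $|Du(z_0)|\geq\delta$. Then
$$
|Du(x,t_0)-Du(z_0)|\leq C(\gamma,\delta,K,M,R)\,|x-x_0|^\gamma\qquad\text{for }x\in B_R(x_0).
$$
\end{lemma}
\begin{proof}
Let $\mu\coloneqq\frac43|Du(z_0)|$. The functions $\widetilde\cG(\tau,\cdot)$ in \eqref{eq:scaling} are convex combinations of $s^{p-2}$ and $s^{q-2}$. So the additional assumption of Lemma \ref{lem:eps} holds with $\Lambda=\Lambda(p,q)$. Let $\varepsilon\leq\frac14$ be the constant of that lemma for $\beta=\gamma$.

By (U) and $\cG(t,\mu)\geq\mu^{p-2}$, there is $\rho>0$, depending only on the data, such that $Q^\mu_\rho(z_0)\subset Q_{R/2}(z_0)$ and $|Du-Du(z_0)|\leq\varepsilon\mu$ in $Q^\mu_\rho(z_0)$. In particular, $|Du|\leq\mu$ there. Lemma \ref{lem:eps} with $\xi=Du(z_0)/\mu$ gives the claim for $|x-x_0|<\rho$. For the remaining $x$ it follows from $|Du|\leq M$.
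\end{proof}

\begin{lemma}\label{lem:deg}
There are $\rho,\delta\in(0,\frac12)$, depending only on $n,N,p,q,\gamma$, with the following property. If $0\leq a\leq\delta$ and $u$ is a solution on $Q_1$ with $|Du|\leq1$ and $|Du(0,0)|\leq\delta$, then
$$
|Du|\leq\rho^\gamma\qquad\text{in }B_\rho\times(-\rho^\omega,0).
$$
\end{lemma}
\begin{proof}
We first choose $\rho$. Fix $\gamma'\in(\gamma,\gamma_*)$, and let $C_1\geq1$ be a constant for \eqref{eq:gammastar} with exponent $\gamma'$. Let $v$ solve the $p$-Laplace system on $Q_1$ with $|Dv|\leq1$ and $Dv(0,0)=0$. Define $r$ by $C_1(2r)^{\gamma'}=\rho^\gamma/8$. As $\rho\to0$, we have $r\to0$ and $\rho/r\to0$. So we may assume that $\rho\leq r<\frac12$ and $\rho^\omega<\frac14$.

The weighted mean $\xi_r(t)$ of $Dv$, centered at the origin, satisfies
$$
|Dv(\cdot,t)-\xi_r(t)|\leq\rho^\gamma/8\quad\text{in }B_r\text{ for }-\tfrac14<t\leq0,\qquad|\xi_r(0)|\leq\rho^\gamma/8.
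$$
At times when $|\xi_r(t)|\leq\rho^\gamma/4$, we thus have $|Dv(\cdot,t)|\leq\rho^\gamma/2$ in $B_r$, and \eqref{eq:mean} with $\eta=0$ gives $|\xi_r'(t)|\leq Cr^{-2}\rho^{\gamma(p-1)}$. We fix $\rho$ so small that
$$
Cr^{-2}\rho^{\gamma(p-1)}\rho^\omega=C(\rho/r)^2\rho^\gamma<\rho^\gamma/8.
$$
By continuity, $|\xi_r|\leq\rho^\gamma/4$ on all of $[-\rho^\omega,0]$. Hence
\begin{equation}\label{eq:pcal}
|Dv|\leq\rho^\gamma/2\qquad\text{in }B_\rho\times(-\rho^\omega,0).
\end{equation}

Suppose that no $\delta$ works for this $\rho$. Then there are solutions $u_i$, with coefficients $a_i\leq1/i$ and with $|Du_i|\leq1$, $|Du_i(0,0)|\leq1/i$, which violate the conclusion. We may assume that $u_i(0,0)=0$. By (U), a subsequence converges together with its gradients, uniformly on $\overline{Q_s}$ for each $s<1$. The limit $v$ solves the $p$-Laplace system, with $|Dv|\leq1$ and $Dv(0,0)=0$. For large $i$ this contradicts \eqref{eq:pcal}.
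\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
By Theorem \ref{thm:main}, $Du$ is continuous. After moving the vertex and reducing $R$, it suffices to prove
\begin{equation}\label{eq:point}
|Du(x,t_0)-Du(z_0)|\leq C|x-x_0|^\gamma\qquad\text{for }x\in B_R(x_0)
\end{equation}
when $u$ is a solution on $Q_R(z_0)$ with $|Du|\leq M$. Take $\rho$ and $\delta$ from Lemma \ref{lem:deg}, and choose $\mu\in(0,1]$ with $K\mu^{q-p}\leq\delta$.

If $|Du(z_0)|\geq\mu/2$, then \eqref{eq:point} follows from Lemma \ref{lem:nondeg}. Otherwise (U) provides $r_0>0$, depending only on the data, such that
$$
u_0(x,t)\coloneqq\frac{u(x_0+r_0x,\,t_0+r_0^2\mu^{2-p}t)}{\mu r_0}
$$
is defined on $Q_1$ and satisfies $|Du_0|\leq1$. For $j\geq0$, the map
$$
u_j(x,t)\coloneqq\rho^{-j(1+\gamma)}u_0(\rho^jx,\rho^{j\omega}t)
$$
solves \eqref{eq:main}--\eqref{eq:dp} on $Q_1$ with a coefficient bounded by $K(\mu\rho^{j\gamma})^{q-p}\leq\delta$.

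Let $J\leq\infty$ be the first index with $|Du_J(0,0)|>\delta$. By Lemma \ref{lem:deg} and induction, $|Du_j|\leq1$ in $Q_1$ for all integers $j\leq J$. For $j<J$ and $\rho^{j+1}\leq|x|<\rho^j$, it follows that
$$
|Du_0(x,0)-Du_0(0,0)|\leq2\rho^{j\gamma}\leq C|x|^\gamma.
$$
If $J<\infty$ and $|x|<\rho^J$, Lemma \ref{lem:nondeg} applied to $u_J$ bounds the same difference by $C\rho^{J\gamma}(|x|/\rho^J)^\gamma=C|x|^\gamma$. This proves \eqref{eq:point} in $B_{r_0}(x_0)$, and outside this ball it follows from $|Du|\leq M$. Thus \eqref{eq:optimal} holds. The assertion on the regularity in time follows from Lemma \ref{lem:time}.
\end{proof}

\begin{remark}
The bound on $a$ plays a real role in \eqref{eq:optimal}. Let $q>2$, let $a$ be constant, and extend $g(s)=s^{p-1}+as^{q-1}$ to $\mr$ as an odd function. Then
$$
u=(1+a)t+\int_0^{x_1}g^{-1}\big((1+a)s\big)\,ds
$$
is a solution with $|u|\leq2$ on $B_1\times(-\frac1{1+a},0)$, and $|Du|\to|x_1|^{\frac1{q-1}}$ as $a\to\infty$. So the exponent $\alpha$ in \eqref{eq:quant}, which serves all coefficients at once, cannot exceed $\frac1{q-1}$.
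\end{remark}

\begin{thebibliography}{99}
\bibitem{AGT} K. Adimurthi, S. Ghosh and V. Tewary, \emph{$C^{1,\alpha}$ regularity for quasilinear parabolic equations with nonstandard growth}, arXiv:2208.12322.
\bibitem{Ant} C. A. Antonini, \emph{Schauder estimates for quasilinear parabolic equations with general Orlicz growth}, arXiv:2610.27426.
\bibitem{ATU} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano, \emph{A proof of the $C^{p'}$-regularity conjecture in the plane}, Adv. Math. 316 (2017).
\bibitem{BCM} P. Baroni, M. Colombo and G. Mingione, \emph{Regularity for general functionals with double phase}, Calc. Var. Partial Differential Equations 57 (2018).
\bibitem{BD} V. B\"ogelein and F. Duzaar, \emph{H\"older estimates for parabolic $p(x,t)$-Laplacian systems}, Math. Ann. 354 (2012).
\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, \emph{Schauder estimates for parabolic $p$-Laplace systems}, arXiv:2507.15722.
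\bibitem{BDM} V. B\"ogelein, F. Duzaar and P. Marcellini, \emph{Parabolic equations with $p,q$-growth}, J. Math. Pures Appl. 100 (2013).
\bibitem{BGS} M. Bul\'\i\v cek, P. Gwiazda and J. Skrzeczkowski, \emph{Parabolic equations in Musielak--Orlicz spaces with discontinuous in time $N$-function}, arXiv:1911.10826.
\bibitem{CM} M. Colombo and G. Mingione, \emph{Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. 215 (2015).
\bibitem{DaPrato} G. Da Prato, \emph{Spazi $\mathcal L^{(p,\theta)}(\Omega,\delta)$ e loro propriet\`a}, Ann. Mat. Pura Appl. 69 (1965).
\bibitem{DB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.
\bibitem{DF} E. DiBenedetto and A. Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. 357 (1985).
\bibitem{ELM} L. Esposito, F. Leonetti and G. Mingione, \emph{Sharp regularity for functionals with $(p,q)$ growth}, J. Differential Equations 204 (2004).
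\bibitem{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.
\bibitem{GS} M. Giaquinta and M. Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. 179 (1982).
\bibitem{KKM} W. Kim, J. Kinnunen and K. Moring, \emph{Gradient higher integrability for degenerate parabolic double-phase systems}, Arch. Ration. Mech. Anal. 247 (2023).
\bibitem{KL} J. Kinnunen and J. L. Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. 102 (2000).
\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun and K. Zhang, \emph{Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity}, preprint, 2025.
\bibitem{Lie} G. M. Lieberman, \emph{H\"older regularity for the gradients of solutions of degenerate parabolic systems}, Ukr. Math. Bull. 3 (2006).
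\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem{Moser} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964).
\bibitem{Oh} J. Oh, \emph{Gradient regularity without gap conditions for parabolic double phase systems with coefficients depending only on time}, arXiv:2611.13529.
\bibitem{Ok} J. Ok, \emph{Regularity of elliptic systems with Uhlenbeck structure}, arXiv:2611.08635.
\bibitem{OSS} J. Ok, G. Scilla and B. Stroffolini, \emph{Regularity theory for parabolic systems with Uhlenbeck structure}, J. Math. Pures Appl. 182 (2024).
\bibitem{TU} E. V. Teixeira and J. M. Urbano, \emph{A geometric tangential approach to sharp regularity for degenerate evolution equations}, Anal. PDE 7 (2014).
\bibitem{Tru} N. S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. 21 (1968).
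\bibitem{Zhikov} V. V. Zhikov, \emph{Averaging of functionals of the calculus of variations and elasticity theory}, Izv. Akad. Nauk SSSR Ser. Mat. 50 (1986).
\bibitem{Cp1} \emph{The $C^{p'}$-regularity conjecture and the strict H\"older exponent gap}, arXiv:2612.14421.
\bibitem{Cp2} \emph{On gradient regularity of $p$-harmonic functions and the $C^{p'}$-conjecture}, arXiv:2612.21231.
\end{thebibliography}

\end{document}
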